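\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\lo}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title{On the dimension of secant varieties of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we bound from below the dimension of the $k$--secant
variety of an arbitrary irreducible projective variety, assuming only
that this secant variety is not a cone. The bound is given by a
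Macaulay expansion, and in every dimension it is optimal up to an
additive constant depending only on $k$. We also show that the
quadratic Veronese varieties are the only ones attaining it with an
expansion of length one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\p^r$ be an irreducible complex projective variety of
dimension $n\geq1$. The spans of $k+1$ general points of $X$ sweep out
the \emph{$k$--secant variety} $S^k(X)$, whose dimension $s^{(k)}$ is
at most $(k+1)n+k$. The question of how much smaller $s^{(k)}$ can be
goes back to Severi \cite{Sev}, Palatini, Scorza and Terracini.

For $k=1$ and $X$ smooth, Zak \cite{Zak} proved that
$s^{(1)}\geq\frac32n+1$ unless $S^1(X)$ is linear, and he determined
the extremal varieties. Chiantini and Ciliberto \cite{CC} extended
both results to all $k$. Their inequality is
\begin{equation}\label{eq:cc}
s^{(k)}\geq \frac{k+2}2\,n+k,
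\end{equation}
and it requires the \emph{$R_k$--property}, a condition on limits of
secant spaces along the contact loci of $X$. They express the doubt
that any good bound exists in the absence of a hypothesis of this
kind.

There is one evident obstruction: a cone over a curve has
$s^{(k)}\leq n+2k$. In this paper we show that, once the vertex of
$S^k(X)$ is accounted for, the problem has an essentially complete
answer, with no assumption on the singularities or on the contact
loci of $X$. Write
\[
n+1=\binom{a_{k+1}}{k+1}+\binom{a_k}{k}+\dots+\binom{a_e}{e},
\qquad a_{k+1}>\dots>a_e\geq e\geq1 .
\]
In \S\ref{sec:bound} we prove Theorem \ref{thm:main}, which says that
if $S^k(X)$ is not a cone, then
\begin{equation}\label{eq:intro}
s^{(k)}+2\geq\binom{a_{k+1}+1}{k+1}+\binom{a_k+1}{k}+\dots+
\binom{a_e+1}{e}.
\end{equation}
The theorem also bounds all the differences $s^{(k)}-s^{(i)}$, and
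projection from the vertex extends it to cones (see Corollary
\ref{cor:cone}). For $n\leq k+1$ it gives \eqref{eq:cc} without the
$R_k$--property. For $k$ fixed and $n$ large it gives
\[
s^{(k)}\geq n+\frac{1+o(1)}{k!}\,\big((k+1)!\,n\big)^{k/(k+1)} .
\]

The last estimate is smaller than \eqref{eq:cc}, and it has to be.
In \S\ref{sec:sharp} we construct, for all $n$ and $k$, varieties for
which the two sides of \eqref{eq:intro} differ by at most $k(k+3)/2$
(see Theorem \ref{thm:sharp}). Smoothness does not restore
\eqref{eq:cc}: for every $k\geq2$ there are smooth varieties for which
$S^k(X)$ is not a cone and $s^{(k)}/n$ is arbitrarily close to $2$
(see Theorem \ref{thm:smooth}). In \S\ref{sec:class} we classify the
varieties for which \eqref{eq:intro} is an equality with a single
binomial coefficient (see Theorem \ref{thm:class}).

The main point is to read a vector of the ambient space as a symmetric
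function of $k+1$ points of $X$, by evaluating on it the hyperplane
tangent at those points. Inequality \eqref{eq:intro} then becomes a
form of Green's hyperplane restriction theorem \cite{Gr}, in which the
linear forms move in an irreducible family. Extensions of Green's
theorem of this type are due to Caviglia \cite{Cav}. We prove the
version we need in \S\ref{sec:green}, following Green's induction.

The closest earlier result we know of, for arbitrary varieties, is
\AA dlandsvik's stationarity lemma \cite[Proposition 2.1]{Ad}, which
was developed further in \cite{BC}. It says that the increments
$s^{(i)}-s^{(i-1)}$, once smaller than $n+1$, strictly decrease until
a cone appears. This essentially accounts for \eqref{eq:intro} when
$n\leq k+1$, but the lower bound it gives for $s^{(k)}-n$ does not
grow with $n$. For $k=1$ our count is akin to Atkinson's bound for
primitive spaces of matrices \cite{At}.

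We do not determine the exact minimum of $s^{(k)}$, and our results do
not bear on Hartshorne's conjecture on complete intersections, which
is among the motivations of \cite{Zak} and \cite{CC}. Some open
questions are collected in \S\ref{sec:spec}.

\section{Preliminaries and notation}\label{sec:prel}

Varieties are irreducible and defined over $\C$, and $k$ is a positive
integer. We write $\p^r=\p(V)$ for the space of lines of a vector
space $V$. If $x$ is a smooth point of $X\subset\p(V)$, then $T_x$ is
the embedded tangent space at $x$ and $\hat T_x\subset V$ is the cone
over it. We set $s^{(0)}=n$.

For $\x=(x_0,\dots,x_k)\in X^{k+1}$ general we put
$T_\x=\langle T_{x_0},\dots,T_{x_k}\rangle$. By Terracini's Lemma this
is the tangent space to $S^k(X)$ at a general point of
$\langle x_0,\dots,x_k\rangle$.

The \emph{vertex} of a projective variety $Z$ is the linear space of
all points whose join with $Z$ is $Z$. We call $Z$ a \emph{cone} if
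its vertex is not empty, so that linear spaces are cones. The vertex
is the intersection of the tangent spaces to $Z$ at any dense set of
smooth points. Hence the vertex of $S^k(X)$ is the intersection of the
spaces $T_\x$, for $\x$ in any sufficiently small dense open subset of
$X^{k+1}$.

\begin{lemma}\label{lem:proj}
Assume that $S^k(X)$ has codimension $h$ and is not a cone. Let $X'$
be the projection of $X$ from a general linear space $\Lambda$ of
dimension $h-2$. Then $X$ and $X'$ have the same $s^{(i)}$ for
$0\leq i\leq k$, and $S^k(X')$ is a hypersurface which is not a cone.
\end{lemma}

\begin{proof}
Since $\Lambda\cap S^k(X)=\emptyset$, the projection is finite on
$S^k(X)$. This gives the assertions on dimensions.

The pairs $(\x,H)$, with $\x$ general and $H\supseteq T_\x$ a
hyperplane, form an irreducible variety $I$. Let $Y$ be the closure of
its image in the dual projective space. As $S^k(X)$ is not a cone, $Y$
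is non--degenerate. Therefore it properly contains a $\p^{h-1}$, and
$\dim(Y)\geq h$. The hyperplanes through $\Lambda$ form a general
linear space $\Lambda^\perp$ of codimension $h-1$. By Bertini's
theorem the preimage of $\Lambda^\perp$ in $I$ is irreducible, so its
general point is $(\x,\langle\Lambda,T_\x\rangle)$. Its image is dense
in $Y\cap\Lambda^\perp$, which spans $\Lambda^\perp$. Thus the
hyperplanes $\langle\Lambda,T_\x\rangle$ meet exactly in $\Lambda$,
and their projections have no common point.
\end{proof}

Let $d$ be a positive integer. Any integer $m>0$ has a unique
\emph{Macaulay expansion}
\begin{equation}\label{eq:mac}
m=\sum_{i=e}^d\binom{a_i}{i},\qquad a_d>\dots>a_e\geq e\geq1 .
\end{equation}
With the convention $\binom ai=0$ for $a<i$, we set
\[
m\lo d=\sum_{i=e}^d\binom{a_i-1}{i},\qquad
m^{[d]}=\sum_{i=e}^d\binom{a_i+1}{i},\qquad
\partial_dm=m-m\lo d ,
\]
and we let all three be $0$ for $m=0$. If $a_e=e$, the expansion of
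$m-1$ is obtained by deleting the last term of \eqref{eq:mac}. If
$a_e>e$, it is obtained from the identity
$\binom ae-1=\sum_{i=1}^e\binom{a-e+i-1}{i}$. Consequently
\begin{equation}\label{eq:step}
m\lo d-(m-1)\lo d=
\begin{cases}1&\text{if }a_e>e,\\ 0&\text{if }a_e=e.\end{cases}
\end{equation}
So $m\lo d$ and $\partial_dm$ are non--decreasing in $m$, one has
\begin{equation}\label{eq:adj}
m\leq N\lo d\iff N\geq m^{[d]},
\end{equation}
and $m^{[d]}$ is strictly increasing in $m$.

\begin{lemma}[see \cite{Gr}]\label{lem:num}
Let $d\geq2$ and $0\leq m\leq N$. If $m\leq m\lo d+(N-m)\lo{d-1}$,
then $m\leq N\lo d$.
\end{lemma}

\begin{proof}
Suppose $m>N\lo d$ and expand $m$ as in \eqref{eq:mac}. By
\eqref{eq:adj},
\[
N-m<m^{[d]}-m=\sum_{i=e}^d\binom{a_i}{i-1}.
\]
We claim that $(N-m)\lo{d-1}<\sum_{i=e}^d\binom{a_i-1}{i-1}$. If
$e\geq2$ this follows from \eqref{eq:step}, because $a_e>e-1$. If
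$e=1$ it follows by monotonicity from
$N-m\leq\sum_{i=2}^d\binom{a_i}{i-1}$, since $\binom{a_1-1}{0}=1$.
Adding $m\lo d$ to both sides we find $m\lo d+(N-m)\lo{d-1}<m$, a
contradiction.
\end{proof}

\section{A restriction theorem for symmetric functions}
\label{sec:green}

Let $V$ be a finite dimensional space of symmetric rational functions
on $X^d$. For $x\in X$ general, setting one variable equal to $x$ is a
linear map from $V$ to the symmetric rational functions on $X^{d-1}$.
We denote its kernel by $V(-x)$ and its image by $V_x$.

\begin{proposition}\label{prop:green}
Set $N=\dim(V)$. For $x\in X$ general one has
$\dim(V(-x))\leq N\lo d$, that is, $\dim(V_x)\geq\partial_dN$.
\end{proposition}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on $N$. The case $N=0$ is
trivial. If $N>0$, then $m:=\dim(V(-x))<N$. This settles the case
$d=1$, where $N\lo1=N-1$.

Let $d\geq2$ and let $(x,y)\in X^2$ be general. By symmetry,
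restriction at $x$ sends $V(-y)$ to $V_x(-y)$, and we have an exact
sequence
\begin{equation}\label{eq:seq}
0\to V(-x)(-y)\to V(-y)\to V_x(-y).
\end{equation}
Induction applies both to $V(-x)$ and to $V_x$. Thus
\begin{equation}\label{eq:rec}
m\leq\dim(V(-x)(-y))+\dim(V_x(-y))\leq m\lo d+(N-m)\lo{d-1},
\end{equation}
and we conclude by Lemma \ref{lem:num}.
\end{proof}

\begin{definition}
Let $j\geq0$. We say that $V$ is \emph{$j$--extremal} if
$\dim(V)=\binom{j+d}{d}$ and $\dim(V(-x))=\binom{j+d-1}{d}$ for $x$
general.
\end{definition}

\begin{corollary}\label{cor:ext}
Let $V$ be $j$--extremal, with $d\geq2$ and $j\geq1$. For $x,y$
general, $V(-x)$ is $(j-1)$--extremal, $V_x$ is $j$--extremal, and the
last map in \eqref{eq:seq} is surjective.
\end{corollary}

\begin{proof}
The right hand side of \eqref{eq:rec} is
$\binom{j+d-2}{d}+\binom{j+d-2}{d-1}=m$, so equality holds throughout.
\end{proof}

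\section{An extension of Zak's bound to arbitrary varieties}
\label{sec:bound}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $X\subset\p^r$ be a projective variety of dimension $n$ such that
$S^k(X)$ is not a cone. Then
\begin{equation}\label{eq:main}
n+1\leq\big(s^{(k)}+2\big)\lo{k+1},
\quad\text{or equivalently}\quad
s^{(k)}\geq(n+1)^{[k+1]}-2 .
\end{equation}
More generally, for $0\leq i<k$ one has
\begin{equation}\label{eq:all}
s^{(k)}-s^{(i)}+1\geq
\partial_{k+1-i}\cdots\partial_k\,\partial_{k+1}\big(s^{(k)}+2\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:proj} we may assume that $S^k(X)$ is a hypersurface
in $\p(V)$, so that $\dim(V)=s^{(k)}+2$. For $\x\in X^{k+1}$ general,
$T_\x$ is a hyperplane, and these hyperplanes have no common point.
Fix a non--zero $v_0\in V$, and let $H_\x\in V^*$ be the equation of
$T_\x$ normalized by $H_\x(v_0)=1$. It depends rationally and
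symmetrically on $x_0,\dots,x_k$. Hence each $v\in V$ defines a
symmetric rational function
\[
f_v(\x)=H_\x(v)
\]
on $X^{k+1}$. The linear map $v\mapsto f_v$ is injective, because a
non--zero vector in its kernel would give a point of the vertex of
$S^k(X)$. We use it to regard $V$ as a space of symmetric functions.

If $x\in X$ is general and $v\in\hat T_x$, then
$f_v(x,x_1,\dots,x_k)=0$ for general $x_1,\dots,x_k$. In other words
\begin{equation}\label{eq:incl}
\hat T_x\subseteq V(-x).
\end{equation}
Proposition \ref{prop:green}, with $d=k+1$, and \eqref{eq:adj} give
\eqref{eq:main}.

Next restrict successively at general points $x_0,\dots,x_i$. By
Proposition \ref{prop:green} and the monotonicity of $\partial_d$, the
rank of the composite map is at least the right hand side of
\eqref{eq:all}. By \eqref{eq:incl} its kernel contains
$\hat T_{x_0}+\dots+\hat T_{x_i}$, which has dimension $s^{(i)}+1$.
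This proves \eqref{eq:all}.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $X$ be any projective variety of dimension $n$ such that $S^k(X)$
is not a linear space, and let $\nu-1\geq-1$ be the dimension of the
vertex of $S^k(X)$. Then
\[
n+1\leq\nu+\big(s^{(k)}+2-\nu\big)\lo{k+1}.
\]
\end{corollary}

\begin{proof}
The projection of $X$ from the vertex has dimension at least $n-\nu$.
Its $k$--secant variety has dimension $s^{(k)}-\nu$ and is not a cone.
\end{proof}

Here are some forms of the bound which are easier to read.

\begin{corollary}\label{cor:expl}
Assume that $S^k(X)$ is not a cone, and let $j$ be a positive integer.
\begin{itemize}
\item[(i)] If $n+1\geq\binom{j+k}{k+1}$, then
$s^{(k)}\geq s^{(i)}+\binom{j+k-i}{k-i}-1$ for $0\leq i<k$. In
particular $X$ has codimension at least $\binom{j+k}{k}$.
\item[(ii)] If $n+1\leq\binom{j+k}{k+1}$, then
$s^{(k)}+2\geq\big(1+\frac{k+1}{j}\big)(n+1)$.
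\item[(iii)] If $n\leq k+1$, then
$s^{(k)}\geq(k+1)n+k-\binom n2\geq\frac{k+2}2\,n+k$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i) we have $s^{(k)}+2\geq\binom{j+k+1}{k+1}$ by
\eqref{eq:main}, and we apply \eqref{eq:all}.

For (ii), set $F_d(m)=m^{[d]}-m$. We prove by induction on $d$ that
$m\leq\binom{j+d-1}{d}$ implies $jF_d(m)\geq dm$. This is clear if
$d=1$, if $m=0$, or if $m=\binom{j+d-1}d$. Otherwise
$m=\binom ad+m'$, with $a=b+d-1$, $1\leq b<j$ and
$0\leq m'<\binom a{d-1}$. Then $F_d(m)=\binom a{d-1}+F_{d-1}(m')$, and
\[
(b+1)\binom a{d-1}=d\binom ad+\binom a{d-1}\geq d\binom ad+m'.
\]
By induction $(b+1)F_{d-1}(m')\geq(d-1)m'$, and we add the two
inequalities.

For (iii), note that $(n+1)^{[k+1]}=\sum_{i=0}^n(k+2-i)$ when
$n\leq k+1$.
\end{proof}

The asymptotic estimate in the Introduction follows from (i), with
$i=0$ and $j$ as large as possible.

\begin{remark}\label{rem:inv}
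If $X\subset\p(V)$ is invariant under a group acting irreducibly on
$V$, then the vertex of $S^k(X)$ is invariant too. In this case
Theorem \ref{thm:main} applies as soon as $S^k(X)\neq\p(V)$.
\end{remark}

\section{Sharpness of the bound}\label{sec:sharp}

We start from the known fact that Green's bound is attained by
lexicographic segments.

\begin{lemma}\label{lem:lex}
Let $A$ be a vector space of dimension $d+1$ and let
$0\leq N\leq\binom{b+d}{d}$. There is a subspace $W\subseteq\Sym^bA$
of dimension $N$ in which the multiples of a general $\ell\in A$ form
a subspace of dimension $N\lo d$.
\end{lemma}

\begin{proof}
Multiplying $W$ by a fixed form changes neither dimension, so it
suffices to find $W$ in some degree at most $b$. If $d=1$ or $N=0$,
any $W$ will do. Otherwise write $N=\binom{j+d}{d}+N'$, with
$0\leq N'<\binom{j+d}{d-1}$. If $N'=0$, take $W=\Sym^jA$. If $N'>0$,
then $j+1\leq b$. Let $\bar A$ be the quotient of $A$ by a line, let
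$W'\subseteq\Sym^{j+1}\bar A$ be the space of dimension $N'$ given by
induction on $d$, and let $W$ be its preimage in $\Sym^{j+1}A$. Then
$\dim(W)=N$, and $\ell g\in W$ if and only if $\bar\ell\bar g\in W'$.
Such forms $g$ fill a space of dimension
$\binom{j+d-1}{d}+N'\lo{d-1}=N\lo d$.
\end{proof}

In the rest of this section $\dim(A)=k+2$. All our examples rest on
the following observation.

\begin{lemma}\label{lem:noncone}
Let $0\neq W\subseteq\Sym^bA$ and let $X\subset\p(W\oplus\Sym^2A)$ be
a variety. Assume that the cone over $X$ is the closure of the image
of a map
\[
p\longmapsto\big(\ell(p)\,g(p),\ \lambda(p)\,\ell(p)^2\big),
\]
where $\ell$, $g$, $\lambda$ are morphisms from a smooth variety $P$
to $A$, $\Sym^{b-1}A$, $\C$ respectively. Assume also that $\ell(P)$
spans $A$ and that $\lambda$ is not identically zero. Then $S^k(X)$ is
not a cone, and
\[
s^{(k)}+2\leq\dim(W)+\binom{k+3}2-1 .
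\]
\end{lemma}

\begin{proof}
Let $(\ell_i,g_i,\lambda_i)$ be the values at general points
$p_0,\dots,p_k\in P$. The linear forms $\ell_0,\dots,\ell_k$ on $A^*$
have a common zero $u\neq0$, unique up to a scalar. Since $\ell(P)$ is
irreducible and spans $A$, the point $[u]\in\p(A^*)$ is general.
Choose $w\in A^*$ with $g_i(u)+\lambda_i\ell_i(w)=0$ for all $i$.
Viewing $Q\in\Sym^2A$ as a bilinear form on $A^*$, consider the linear
forms
\[
H_1(F,Q)=Q(u,u),\qquad H_2(F,Q)=F(u)+Q(u,w)
\]
on $W\oplus\Sym^2A$. They are independent, because $W\neq0$ and $u$ is
general. Their pull--backs to $P$ are
\[
\lambda\,\ell(u)^2\qquad\text{and}\qquad
\ell(u)\big(g(u)+\lambda\,\ell(w)\big),
\]
and both vanish to second order at each $p_i$. By Terracini's Lemma,
$S^k(X)$ has codimension at least $2$, which is the stated inequality.

A vector $(F,Q)$ over the vertex of $S^k(X)$ is annihilated by $H_1$
and $H_2$ for all general choices of the $p_i$. From $H_1$ we get
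$Q=0$, and then from $H_2$ we get $F=0$. So the vertex is empty.
\end{proof}

Let $\sigma(n,k)$ be the minimum of $s^{(k)}$ over all
$n$--dimensional projective varieties whose $k$--secant variety is not
a cone.

\begin{theorem}\label{thm:sharp}
For all positive integers $n$ and $k$ one has
\[
0\leq\sigma(n,k)-\big((n+1)^{[k+1]}-2\big)\leq\frac{k(k+3)}2 .
\]
Moreover, for each $k\geq3$ the equality $n+1=(s^{(k)}+2)\lo{k+1}$
occurs in Theorem \ref{thm:main} for infinitely many $n$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:main}. If $n\leq k+1$, take a
Veronese embedding of $\p^n$ of large degree. By Remark \ref{rem:inv}
its $k$--secant variety is not a cone, and $s^{(k)}\leq(k+1)n+k$
exceeds the lower bound by at most $\binom n2\leq k(k+3)/2$.

Let $m=n-k-1>0$. By Lemma \ref{lem:lex} there is a space of forms $W$,
of dimension $m^{[k+1]}$, in which the multiples of a general $\ell$
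form a space of dimension $m$. The triples $(\ell,g,\lambda)$, with
$\ell$ general, $\ell g\in W$ and $\lambda\in\C$, form a vector bundle
$P$ over an open subset of $A$. Let $X$ be the corresponding variety
of Lemma \ref{lem:noncone}. Since $\lambda\ell^2$ determines $[\ell]$,
it is birational to a $\p^m$--bundle over $\p(A)$, so $\dim(X)=n$. As
$m^{[k+1]}$ is strictly increasing in $m$,
\[
s^{(k)}+2\leq m^{[k+1]}+\binom{k+3}2-1
\leq(n+1)^{[k+1]}-(k+2)+\binom{k+3}2-1 ,
\]
which is the upper bound.

Finally let $k\geq3$ and take $W=\Sym^jA$, with $j\geq2$. Then
$n+1=\binom{j+k}{k+1}+k+2$, and
\[
s^{(k)}+2\leq N:=\binom{j+k+1}{k+1}+\binom{k+2}{k}+\binom{k}{k-1}+
\binom{k-2}{k-2}.
\]
Since $N\lo{k+1}=n+1$, the first inequality in \eqref{eq:main} is an
equality.
\end{proof}

Next we show that smoothness cannot replace the $R_k$--property in
\eqref{eq:cc}, even when cones are excluded.

\begin{theorem}\label{thm:smooth}
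Let $k,j\geq2$, and set
\[
M=\binom{j+k+1}{k+1}-\binom{j+k-1}{k-1}+2,\qquad
n=\Big\lfloor\frac M2\Big\rfloor-1 .
\]
There is a smooth projective variety $X\cong\p^1\times\p^{n-1}$ such
that $S^k(X)$ is not a cone and
\[
2n\leq s^{(1)}\leq s^{(k)}\leq2n+\binom{j+k-1}{k-1}+\binom{k+3}2-2 .
\]
In particular $s^{(k)}/n\to2$ as $j\to\infty$.
\end{theorem}

\begin{proof}
Let $t\mapsto\ell_t$ parametrize a rational normal curve in $\p(A)$.
Put $E=\Sym^{j-1}A\oplus\C$, and consider the injective linear maps
\[
\mu_t:E\to\Sym^jA\oplus\Sym^2A,\qquad
\mu_t(g,\lambda)=(\ell_tg,\lambda\ell_t^2).
\]
For $t\neq t'$ the space $\mu_tE+\mu_{t'}E$ has dimension $M$. The
same holds for $\mu_tE+\dot\mu_tE$, where the dot is the derivative in
a local coordinate.

Let $\Phi_t:\C^n\to E$ be a general linear map whose two components
are homogeneous in $t\in\p^1$ of degrees $k+2$ and $1$ respectively.
The values of such a map at two distinct points can be prescribed
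freely, and so can its value and derivative at one point. We claim
that $(t,v)\mapsto\mu_t\Phi_tv$ embeds $\p^1\times\p^{n-1}$. This can
fail in three ways only:
\begin{itemize}
\item[(i)] $\Phi_tv=0$ with $v\neq0$. This imposes
$\dim(E)\geq M/2>n$ conditions on $\Phi$, and $(t,[v])$ depends on $n$
parameters.
\item[(ii)] $\mu_t\Phi_tv=\mu_{t'}\Phi_{t'}v'$ with $t\neq t'$ and
$v,v'\neq0$. This imposes $M$ conditions, and $(t,t',[v:v'])$ depends
on $2n+1<M$ parameters.
\item[(iii)] $\dot\mu_t\Phi_tv+\mu_t(\dot\Phi_tv+\Phi_tv')=0$ with
$v\neq0$. This imposes $M$ conditions, and $(t,[v:v'])$ depends on
$2n$ parameters.
\end{itemize}
So none of these occurs for $\Phi$ general. Lemma \ref{lem:noncone}
applies to the image $X$. It shows that $S^k(X)$ is not a cone and,
since $M\leq2n+3$, it gives the upper bound. Two rulings of $X$ span a
$\p^{2n-1}$ contained in $S^1(X)$, and $S^1(X)$ is not linear, so
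$s^{(1)}\geq2n$.
\end{proof}

\begin{remark}
For these varieties $s^{(k)}\sim j^{k+1}/(k+1)!$ as $j\to\infty$, and
both sides of \eqref{eq:all} with $i=1$ are asymptotic to
$j^{k-1}/(k-1)!$. Thus that inequality is asymptotically sharp already
among smooth varieties.
\end{remark}

\section{The classification theorem}\label{sec:class}

The following notion plays, for Corollary \ref{cor:expl} (i), the role
which Severi varieties play for Zak's bound.

\begin{definition}
A \emph{$k$--Macaulay variety of level $j\geq2$} is a non--degenerate
projective variety $X$ of dimension $n$ such that $S^k(X)$ is not a
cone and
\[
n+1=\binom{j+k}{k+1},\qquad s^{(k)}+2=\binom{j+k+1}{k+1}.
\]
\end{definition}

The quadratic Veronese embedding of $\p^{k+1}$ is an example of level
$2$, its $k$--secant variety being the symmetric determinantal
hypersurface. By Theorem \ref{thm:sharp}, at every level there are
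varieties which miss the definition by a bounded amount. Nevertheless
there are no other examples.

We will use two classical results, neither of which assumes
smoothness. By Severi's theorem, a non--degenerate surface in $\p^5$
with $s^{(1)}=4$ is a cone or the Veronese surface (see \cite{Sev},
\cite{CCR}). By Bompiani's theorem, an $n$--fold spanning
$\p^{n(n+3)/2}$ and containing an irreducible conic through two
general points is the quadratic Veronese embedding of $\p^n$ (see
\cite{PT}).

\begin{theorem}\label{thm:class}
Let $X$ be a $k$--Macaulay variety of level $j$. Then $j=2$ and $X$ is
the quadratic Veronese embedding of $\p^{k+1}$.
\end{theorem}

\begin{proof}
It suffices to treat the projection $X'$ of Lemma \ref{lem:proj}.
Indeed its centre misses $S^1(X)$, so $X\to X'$ is finite and
bijective. If $X'$ is a Veronese variety, then $X\to X'$ is an
isomorphism, and $X=X'$ because $X'$ is linearly normal.

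So we assume that $S^k(X)$ is a hypersurface in $\p(V)$, and we keep
the notation of the proof of Theorem \ref{thm:main}. By
\eqref{eq:incl} and Proposition \ref{prop:green}, the space $V$ is
$j$--extremal and $\hat T_x=V(-x)$ for $x$ general. Let
$\tau_x:X\dashrightarrow X_1\subset\p(V_x)$ be the projection from
$T_x$.

\begin{claim}\label{cl:one}
If $k\geq2$, then $X_1$ is a $(k-1)$--Macaulay variety of level $j$.
\end{claim}

\begin{proof}[Proof of the Claim]
The affine tangent space to $X_1$ at the image of a general point $y$
is the image of $\hat T_y=V(-y)$. By Corollary \ref{cor:ext} this is
$V_x(-y)$, of dimension $\binom{j+k-1}{k}$, and
$\dim(V_x)=\binom{j+k}k$. By Terracini's Lemma, the general tangent
spaces to $S^{k-1}(X_1)$ are the hyperplanes defined by the forms
$H_{(x,x_1,\dots,x_k)}$. They have no common point in $\p(V_x)$, by
the definition of $V_x$.
\end{proof}

\begin{claim}\label{cl:two}
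One has $j=2$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Claim \ref{cl:one} we may assume $k=1$. Suppose $j\geq3$. Fix $x$
general and put $U=\hat T_x=V(-x)$. This is a $(j-1)$--extremal space
of functions on $X^2$, so $\dim(U_y)=j$ for $y$ general.

Let $\varphi$ be a local parametrization of the cone over $X$, near a
point lying over $x$. For $y$ general define a symmetric bilinear form
$Q_y$ on $U$ by
$Q_y(\varphi_a,\varphi_b)=H_{(x,y)}(\varphi_{ab})$, where subscripts
on $\varphi$ denote partial derivatives. Differentiating the identity
$H_{(x,y)}(\varphi_a)=0$ with respect to $x$ gives
\begin{equation}\label{eq:sff}
Q_y(u,\varphi_b)=-(D_bH_{(x,y)})(u)=-D_bf_u(x,y)
\qquad\text{for all }u\in U,
\end{equation}
where $D_b$ is the $b$--th partial derivative in the first variable.
If $u\in U(-y)$, then $f_u(\,\cdot\,,y)=0$. Hence $Q_y$ descends to a
form on $U_y=U/U(-y)$.

Moreover $Q_y\neq0$. Otherwise, by \eqref{eq:sff}, each
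$D_bH_{(x,y)}$ would vanish on $\hat T_x$. It also vanishes on
$\hat T_y$ and on $v_0$, so it would be zero. Then $H_{(x,y)}$ would
be independent of $x$, hence constant by symmetry, which is absurd.

Take general points $y_0,\dots,y_{j+1}\in X$. For $1\leq a<b\leq j+1$,
consider the intersection of the $j-1$ spaces $U(-y_c)$ with
$c\notin\{0,a,b\}$. By Corollary \ref{cor:ext} it is $0$--extremal. So
it is spanned by one vector $u_{ab}$, whose image
$\bar u_{ab}\in U_{y_0}$ is not zero. The function $\bar u_{ab}$ on
$X$ vanishes at these $j-1$ points $y_c$, and this determines it in
$U_{y_0}$ up to a scalar.

Since $\dim(V_x)=j+1$, the forms $H_{(x,y_c)}$ with $c\geq1$ are a
basis of $V_x^*$. Thus $Q_{y_0}$ is a linear combination of
$Q_{y_1},\dots,Q_{y_{j+1}}$. For each $c\geq1$, at least one of
$u_{12}$ and $u_{34}$ lies in $U(-y_c)$. Therefore
\begin{equation}\label{eq:orth}
Q_{y_0}(\bar u_{12},\bar u_{34})=0 .
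\end{equation}
Let $R\subseteq U_{y_0}$ be the $3$--dimensional space of functions
vanishing at the $j-3$ points $y_5,\dots,y_{j+1}$. Up to scalars,
$\bar u_{12}$ is the element of $R$ vanishing at $y_3,y_4$, and
$\bar u_{34}$ is the one vanishing at $y_1,y_2$. Let $\{y_1,y_2\}$ run
over the pairs in a general triple of points, and $\{y_3,y_4\}$ over
the pairs in another general triple. We obtain two bases of $R$, and
\eqref{eq:orth} shows that $Q_{y_0}$ vanishes on $R$.

Finally take the basis of $U_{y_0}$ dual to the evaluations at $j$
general points. Any two of its elements have $j-3$ of these points as
common zeros, so they lie in a space $R$ as above. Thus $Q_{y_0}=0$, a
contradiction.
\end{proof}

Now $n=k+1$ and $X$ spans $\p^{n(n+3)/2}$. Note that $X$ is not a
cone, since $S^k(X)$ is not. We finish by induction on $k$, the case
$k=1$ being Severi's theorem.

Let $k\geq2$. By Claim \ref{cl:one} and induction, $X_1$ is a
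quadratic Veronese variety of dimension $n-1$. Its Gauss map is
finite, so by \cite[Remark 3.6 and Proposition 3.9]{CC} the tangential
contact locus of $X$ at two general points $x,y$ is a curve $\Gamma$
through $x$ and $y$ which spans a plane. It is either irreducible, or
it has two components, one through each point. As $X$ has codimension
at least $2$, the trisecant lemma implies that $\Gamma$ is a conic.

Suppose $\Gamma$ consists of two lines $L\ni x$ and $L'\ni y$. For
$z\in X$ general, $\tau_z$ contracts $L$, because a quadratic Veronese
variety contains no line. So $L$ is the component through $x$ of the
one--dimensional general fibre of $\tau_z$, and therefore it does not
depend on $y$. Then $X$ is covered by an irreducible family of lines,
any two of which meet. This forces $X$ to be a plane or a cone, which
is impossible. Hence $\Gamma$ is irreducible, and Bompiani's theorem
applies.
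\end{proof}

\section{Speculations}\label{sec:spec}

Theorem \ref{thm:sharp} leaves $\sigma(n,k)$ undetermined within an
interval whose length depends only on $k$. By Theorem \ref{thm:class},
the lower end of this interval is not attained when
$n+1=\binom{j+k}{k+1}$ with $j\geq3$. It is attained for some longer
expansions, for instance by the rational normal curve in $\p^{2k+2}$
and, for $k=1$, by the Segre variety $\p^2\times\p^2\subset\p^8$. It
would be interesting to compute $\sigma(n,k)$ exactly, and to know
whether for large $n$ the varieties realizing it are always built from
reducible forms, as in \S\ref{sec:sharp}.

The smooth varieties of Theorem \ref{thm:smooth} are fibred over
$\p^1$, and their construction depends on this. One may therefore ask
whether \eqref{eq:cc} holds for every smooth variety of Picard number
one whose $k$--secant variety is not a cone. We have neither a proof
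nor a counterexample.

\begin{thebibliography}{99}

\bibitem{Ad} B. \AA dlandsvik, \emph{Varieties with an extremal number
of degenerate higher secant varieties}, J. Reine Angew. Math.
\textbf{392} (1988), 16--26.

\bibitem{At} M. D. Atkinson, \emph{Primitive spaces of matrices of
bounded rank. II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983),
306--315.

\bibitem{BC} A. Taveira Blomenhofer, A. Casarotti,
\emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{Cav} G. Caviglia, \emph{A hyperplane restriction theorem and
applications to reductions of ideals}, arXiv:2104.11836.

\bibitem{CC} L. Chiantini, C. Ciliberto, \emph{On the dimension of
secant varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 1267--1291;
arXiv:0812.1904.

\bibitem{CCR} L. Chiantini, C. Ciliberto, F. Russo, \emph{On secant
defective varieties, in particular of dimension 4}, Math. Z.
\textbf{311} (2025), article 51; arXiv:2011.01105.

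\bibitem{Gr} M. Green, \emph{Restrictions of linear series to
hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic
curves and projective geometry (Trento, 1988), Lecture Notes in Math.
\textbf{1389}, Springer, 1989, 76--86.

\bibitem{PT} L. Pirio, J.-M. Tr\'epreau, \emph{Sur les vari\'et\'es
$X\subset\p^N$ telles que par $n$ points passe une courbe de $X$ de
degr\'e donn\'e}, arXiv:1012.3358.

\bibitem{Sev} F. Severi, \emph{Intorno ai punti doppi impropri di una
superficie generale dello spazio a quattro dimensioni, e a' suoi punti
tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901),
33--51.

\bibitem{Zak} F. L. Zak, \emph{Tangents and secants of algebraic
varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc.,
1993.

\end{thebibliography}

\end{document}
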